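\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\boldsymbol{\Delta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\cov}{cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Well-posedness of the fractional PAM]{Well-posedness and the
Stratonovich threshold for the parabolic Anderson model driven by
fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
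We study the equation
$$
\partial_t u(t,x)=\kappa\Lap u(t,x)+u(t,x)\,\partial_tW(t,x),
\qquad x\in\Z^d,\ t\ge0,
$$
where the $W(\cdot,x)$ are independent fractional Brownian motions of Hurst
parameter $H$. For every $H\in(0,1)$ we prove that the Feynman--Kac formula is
the unique solution, for an optimal class of initial data, when the noise term
is a pathwise integral of Stratonovich type. Kalbasi and Mountford stated
existence for bounded data and all $H$, with the integral defined by symmetric
difference quotients of $W$. We show that their statement holds exactly for
$H>1/6$. More generally, there is an approximation of $W$ by absolutely
continuous Gaussian processes under which the formula solves the equation if and
only if $H\ge1/6$. Finally, the symmetric integral does not give uniqueness for
any $H$, even among continuous adapted solutions.
\end{abstract}

\maketitle

\section{Introduction}

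The parabolic Anderson model describes diffusion on the lattice together with
growth at a random rate; see Carmona and Molchanov \cite{CM}. We take this rate
to be the time derivative of a family $\{W(\cdot,x)\}_{x\in\Z^d}$ of independent
two-sided fractional Brownian motions with Hurst parameter $H\in(0,1)$. In
integrated form the equation is
\begin{equation}\label{PAM}
u(t,x)=u_o(x)+\kappa\int_0^t\Lap u(s,x)\,\dd s+\int_0^tu(s,x)\,W(\dd s,x),
\end{equation}
where $\kappa>0$ and $\Lap f(x)=\frac1{2d}\sum_{|y-x|=1}(f(y)-f(x))$. Throughout,
$|\cdot|$ is the $\ell^1$ norm on $\Z^d$. The natural candidate for a solution is
\begin{equation}\label{FK}
u(t,x)=\E^x\Bigl[u_o(X(t))\exp\int_0^tW\bigl(\dd s,X(t-s)\bigr)\Bigr].
\end{equation}
Here $X$ is a simple random walk of jump rate $\kappa$, independent of $W$, and
$\E^x$ averages over this walk started at $x$. The integral in the exponent is a
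finite sum of increments of $W$.

The Brownian case is treated in \cite{CM}. For the equation on $\R^d$,
Feynman--Kac formulas were obtained by Hu, Nualart and Song \cite{HNS} for
$H>1/2$. For $H<1/2$ they are due to Hu, Lu and Nualart \cite{HLN} and to Chen,
Hu, Kalbasi and Nualart \cite{CHKN}, under conditions linking $H$ to the spatial
regularity of the noise. The work closest to ours is that of Kalbasi and
Mountford \cite{KM}. They define the last term of \eqref{PAM} as the $L^2$ limit
\begin{equation}\label{sym}
\lim_{\eps\downarrow0}\int_0^tu(s,x)\dot W_\eps(s,x)\,\dd s,\qquad
\dot W_\eps(s,x)=\frac{W(s+\eps,x)-W(s-\eps,x)}{2\eps},
\end{equation}
a version of the symmetric integral of Russo and Vallois \cite{RV}. They state
that \eqref{FK} solves \eqref{PAM} for bounded $u_o$ and all $H\in(0,1)$. They do
not discuss uniqueness.

Our first result gives existence and uniqueness for all $H$. Let
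$$
\cA=\Bigl\{f:\Z^d\to\R\;;\ \sup_y\frac{|f(y)|}{\eta^{|y|}\,|y|!}<\infty
\ \text{ for every }\eta>0\Bigr\}.
$$
We use the integral $\int u\circ\dd W$ of Definition \ref{def:int}. It is the
limit of $\int u\,\dd\omega$ as $\omega$ tends to $W(\cdot,x)$ through paths of
bounded variation that move only while they touch $W(\cdot,x)$. A \emph{pathwise
solution} is a field, continuous in $t$, for which these integrals exist and
\eqref{PAM} holds.

\begin{thm}\label{thm:A}
Let $H\in(0,1)$. Almost surely, \textup{(i)} and \textup{(ii)} hold
simultaneously for all initial data.
\begin{itemize}
\item[(i)] If $u_o\in\cA$, then \eqref{FK} converges absolutely. On each
interval $[0,T]$ it is the unique pathwise solution with
$\sup_{t\le T}|u(t,\cdot)|\in\cA$.
\item[(ii)] If $u_o\ge0$, then a nonnegative pathwise solution on $[0,\infty)$
exists if and only if $u_o\in\cA$. It is then unique.
\end{itemize}
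Moreover:
\begin{itemize}
\item[(iii)] There are piecewise linear processes $W^n(\cdot,x)\to W(\cdot,x)$,
each a function of $W(\cdot,x)$ alone, such that for every $u_o\in\cA$
$$
\sup_{t\le T}\Bigl|\int_0^tu(s,x)\,W^n(\dd s,x)
-\int_0^tu(s,x)\circ W(\dd s,x)\Bigr|\longrightarrow0
$$
almost surely and in every $L^p$, $p<\infty$.
\end{itemize}
\end{thm}

The processes in (iii) are not Gaussian, and for small $H$ they cannot be. Fix a
site $x$ and put $B=W(\cdot,x)$. A \emph{Gaussian approximation} is a sequence of
processes $Y_n$ with locally absolutely continuous paths, each jointly Gaussian
with $W$, such that $\int\psi Y_n\to\int\psi B$ in probability for every
$\psi\in C_c^\infty(0,\infty)$. With $u$ given by \eqref{FK}, the defect in the
equation is
$$
\cR_Y(t)=\int_0^tu(s,x)\,\dd Y(s)
-\Bigl(u(t,x)-u_o(x)-\kappa\int_0^t\Lap u(s,x)\,\dd s\Bigr).
$$
We write $\cR_\eps$ when $Y=B_\eps:=\int_0^\cdot\dot W_\eps(s,x)\,\dd s$.

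\begin{thm}\label{thm:B}
Let $u_o\in\cA$ be not identically zero, and let $x\in\Z^d$, $T>0$ and
$p\in[2,\infty)$.
\begin{itemize}
\item[(i)] If $H>1/6$, then
$\sup_{t\le T}\|\cR_\eps(t)\|_p\le C\eps^{\min\{H,\,3H-1/2\}}$ for $\eps\le1$.
\item[(ii)] If $H<1/4$, there is a constant $c_H>0$ such that for every $t>0$
\begin{equation}\label{exact}
\lim_{\eps\downarrow0}\eps^{1-6H}\,\E\,\cR_\eps(t)^2
=c_H\int_0^t\E\,u(s,x)^2\,\dd s>0 .
\end{equation}
If $H\le1/6$, the limit \eqref{sym} does not exist for any $t>0$, even in
probability.
\item[(iii)] If $H=1/6$, the Gaussian approximation
$Y_n=\frac1n\sum_{k=1}^nB_{2^{-k}}$ satisfies
$\sup_{t\le T}\|\cR_{Y_n}(t)\|_p\le Cn^{-1/2}$.
\item[(iv)] If $H<1/6$, then for every Gaussian approximation and all
$0\le t_1<t_2$,
$$
\int_{t_1}^{t_2}\Bigl|\int_0^tu(s,x)\,\dd Y_n(s)\Bigr|\,\dd t
\longrightarrow\infty\quad\text{in probability.}
$$
Also, $\sup_n\E|\int_0^tu(s,x)\,\dd Y_n(s)|=\infty$ for a dense set of times $t$.
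\end{itemize}
\end{thm}

Thus the statement of \cite{KM} is true for $H>1/6$, where it extends to all of
$\cA$ with a rate, and false for $H\le1/6$. The gap is in Section 6 of
\cite{KM}. There the double integral of
$|\E\dot W_\eps(s,x)\dot W_\eps(r,x)|$ is identified with the same integral
without the absolute value. For $H<1/2$ the latter is bounded, but the former is
of order $\eps^{2H-1}$.

Even where \eqref{sym} gives existence, it does not single out \eqref{FK}.

\begin{thm}\label{thm:C}
Let $H\in(0,1)$ and $T>0$. There is an adapted field $z\not\equiv0$ on
$[0,T]\times\Z^d$, with continuous paths and $\E\sup_{t,x}|z(t,x)|^2<\infty$,
that solves \eqref{PAM} with $u_o=0$ and with the integral defined by
\eqref{sym}.
\end{thm}

The value $1/6$ is known to be critical for the symmetric integral of smooth
functions of one fractional Brownian motion. This was found by Gradinaru,
Nourdin, Russo and Vallois \cite{GNRV} and by Cheridito and Nualart \cite{CN}; see
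\cite{NRS} for the limit in law at $H=1/6$. Parts (i) and (ii) of Theorem
\ref{thm:B} are the counterpart for \eqref{PAM}. Parts (iii) and (iv) concern
other approximations, and we know of no earlier result that excludes all Gaussian
ones. The change of unknown $u=e^Wv$ goes back to Doss \cite{Doss} and Sussmann
\cite{Sus}. Nourdin \cite{Nou} used it for scalar equations with any $H$,
obtaining uniqueness among solutions of a prescribed form. Integration against a
rough scalar path by flattening its excursions is due to Picard \cite{Pic}.
Definition \ref{def:int} is a variant in which all flattenings are allowed, and
this is what gives uniqueness with no time regularity beyond continuity. The
proof of Theorem \ref{thm:C} borrows the iteration of convex integration, as in
\cite{DLS}.

The paper is arranged as follows. Section \ref{s:prel} collects background and two
growth estimates. Section \ref{s:set} defines the integral and reduces the defect
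to a scalar quantity. Theorem \ref{thm:A} is proved in Section \ref{s:wp}. In
Section \ref{s:exp} we show that Gaussian integrals of $e^B$ are controlled by
their Wiener chaoses of order at most three. This is used in Sections
\ref{s:rate} and \ref{s:div} to prove Theorem \ref{thm:B}. Section \ref{s:non}
proves Theorem \ref{thm:C}.

\section{Preliminaries}\label{s:prel}

We write $\E$ for expectation over the Gaussian variables and $\|\cdot\|_p$ for
the corresponding norms. The covariance of $B$ is
\begin{equation}\label{spec}
R(s,r)=\tfrac12\bigl(|s|^{2H}+|r|^{2H}-|s-r|^{2H}\bigr)
=\gamma_H\int_\R\frac{(e^{is\zeta}-1)(e^{-ir\zeta}-1)}{|\zeta|^{1+2H}}\,\dd\zeta
\end{equation}
with $\gamma_H>0$. For $\alpha<H$, the $\alpha$-H\"older norm of $B$ on a compact
interval has Gaussian tails.

Let $\bG$ be a separable Gaussian Hilbert space and $F$ a smooth functional on it,
with Malliavin derivatives $\nabla^nF$. Put
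$\Lambda_n=\E\nabla^nF\in\bG^{\otimes n}$. The component $F_n$ of $F$ in the
$n$th chaos satisfies
\begin{equation}\label{chaos}
\|F_n\|_2=\|\Lambda_n\|/\sqrt{n!},\qquad
\|F_n\|_p\le(p-1)^{n/2}\|F_n\|_2\quad(p\ge2),
\end{equation}
by Stroock's formula and hypercontractivity \cite{Jan,Nua}. We also use the
inequality of Carbery and Wright \cite[Theorem 8, with $q=1$]{CW}. If $F$ is a
polynomial of degree at most $N$ in Gaussian variables, then
\begin{equation}\label{CW}
\E\bigl[|F|^{1/N}\bigr]\;\PP(|F|\le a)\le Ca^{1/N}\qquad(a>0),
\end{equation}
where $C$ is an absolute constant. By approximation in $L^2$, this extends to
sums of chaoses of order at most $N$.

Suppose $Y$ has locally absolutely continuous paths and is jointly Gaussian with
$W$. For almost every $s$, $Y'(s)$ is an almost sure limit of difference
quotients, so these variables are jointly Gaussian with $W$. The total variation
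of $Y$ on $[0,T]$ is integrable by Fernique's theorem. Since the $L^1$ and $L^2$
norms of a Gaussian variable are comparable, $\int_0^T\|Y'(s)\|_2\,\dd s<\infty$.

\begin{lem}\label{l:noise}
Almost surely, for every $T$ there is $K_T<\infty$ such that
$$
\sum_{i=0}^n|W(t_i,y_i)-W(s_i,y_i)|\le K_T+m+n
$$
for all $m,n\ge0$, all non-overlapping intervals $[s_i,t_i]\subset[0,T]$ and all
sites with $|y_i|\le m$.
\end{lem}

\begin{proof}
Fix $\alpha\in(0,H)$. By the Borel--Cantelli lemma there is a finite random $K$
such that the $\alpha$-H\"older seminorm of $W(\cdot,y)$ on $[0,T]$ is at most
$K(1+|y|)^{\alpha/2}$ for all $y$. By concavity the sum is at most
$$
K(1+m)^{\alpha/2}(n+1)^{1-\alpha}T^\alpha\le KT^\alpha(1+m+n)^{1-\alpha/2},
$$
which is sublinear in $m+n$.
\end{proof}

For $f:\Z^d\to\R$ let $f^*(m)=\max_{|y|\le m}|f(y)|$.

\begin{lem}\label{l:class}
If $f\in\cA$ and $c>0$, then the function
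$x\mapsto\sum_{n\ge0}c^{|x|+n}f^*(|x|+n)/n!$ is finite and belongs to $\cA$.
\end{lem}

\begin{proof}
The sequence $\eta^jj!$ is log-convex, so
$\max_{j\le m}\eta^jj!=\max\{1,\eta^mm!\}\le e^{1/\eta}\eta^mm!$. Hence
$f^*(m)\le C_\eta\eta^mm!$ for every $\eta>0$. Since
$(m+n)!\le2^{m+n}m!\,n!$, the series is at most
$C_\eta(2c\eta)^{|x|}|x|!\sum_n(2c\eta)^n$. Now take $\eta$ arbitrarily small.
\end{proof}

\section{Setting}\label{s:set}

This section is deterministic. Let $w$ be continuous on $[0,T]$ with $w(0)=0$. A
\emph{contact approximation} of $w$ is a continuous function $\omega$ of bounded
variation that agrees with $w$ at $0$ and $T$ and is constant on each component
of $\{\omega\ne w\}$. The measure $\dd\omega$ is then carried by the contact set
$\{\omega=w\}$.

Every partition $\pi=\{t_k\}$ of $[0,T]$ gives a contact approximation $w^\pi$. If
$w(t_{k+1})\ge w(t_k)$, set
$$
w^\pi(t)=\min\Bigl\{\max_{[t_k,t]}w,\ w(t_{k+1})\Bigr\},\qquad t\in[t_k,t_{k+1}].
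$$
Otherwise interchange $\min$ and $\max$. On each cell, $w^\pi$ is monotone, agrees
with $w$ at the endpoints, and differs from $w$ by at most the oscillation of $w$
on the cell. Near a point where $w^\pi\ne w$, either the running extremum is
constant or the cutoff is active, so $w^\pi$ is constant there.

\begin{dfn}\label{def:int}
A continuous function $f$ is \emph{integrable}, with integral
$I(t)=\int_0^tf\circ\dd w$, if for every $\eta>0$ there is $\delta>0$ such that
$$
\sup_{t\le T}\Bigl|\int_0^tf\,\dd\omega-I(t)\Bigr|\le\eta
$$
for all contact approximations $\omega$ with $\|\omega-w\|_\infty\le\delta$.
\end{dfn}

The integral is linear in $f$. Contact approximations can be concatenated, so it
is compatible with restriction to a shorter interval.

For a continuous function $Y$ of bounded variation, put
$$
D_Y(t)=\int_0^te^{w}\,\dd Y-e^{w(t)}+1 .
$$
If $f=e^wv$ with $v\in C^1$, and $b=e^wv'$, then integration by parts gives
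\begin{equation}\label{defect}
\int_0^tf\,\dd Y-\Bigl(f(t)-f(0)-\int_0^tb\,\dd s\Bigr)
=v(t)D_Y(t)-\int_0^tv'(s)D_Y(s)\,\dd s .
\end{equation}

\begin{prop}\label{p:scalar}
Let $f$ and $b$ be continuous. The following are equivalent.
\begin{itemize}
\item[(a)] $f$ is integrable and
$f(t)=f(0)+\int_0^tb\,\dd s+\int_0^tf\circ\dd w$ on $[0,T]$.
\item[(b)] $f(t)=e^{w(t)}\bigl(f(0)+\int_0^te^{-w}b\,\dd s\bigr)$ on $[0,T]$.
\end{itemize}
\end{prop}

\begin{proof}
For a contact approximation $\omega$ we have
$e^w\dd\omega=e^\omega\dd\omega$. Hence $D_\omega=e^\omega-e^w$, and
\eqref{defect} shows that (b) implies (a).

For the converse we subtract the function in (b). It then suffices to show that
$f=\int_0^\cdot f\circ\dd w$ forces $f=0$. Given $\eta$, take $\delta\le1$ as in
Definition \ref{def:int}, and a contact approximation $\omega$ within $\delta$ of
$w$. Let $K$ be its contact set, and put $\rho=f-\int_0^\cdot f\,\dd\omega$.

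We first bound the variation of $\rho$ on $K$, arguing as in the Saks--Henstock
lemma. Let $0=s_0<\dots<s_m=T$ be points of $K$, and let
$S\subset\{0,\dots,m-1\}$. Take partitions $\pi_n$ that contain the $s_j$ and have
mesh tending to zero. Let $\omega_n=\omega$ on $[s_j,s_{j+1}]$ for $j\in S$, and
$\omega_n=w^{\pi_n}$ elsewhere. For large $n$ this is a contact approximation
within $\delta$ of $w$, so $|f(T)-\int_0^Tf\,\dd\omega_n|\le\eta$. For
$j\notin S$, the integral over $[s_j,s_{j+1}]$ tends to $f(s_{j+1})-f(s_j)$.
Therefore
$$
\Bigl|\sum_{j\in S}\bigl(\rho(s_{j+1})-\rho(s_j)\bigr)\Bigr|\le\eta .
$$
Choosing $S$ according to the signs of the increments, we see that $\rho$ has
variation at most $2\eta$ on $K$.

Let $\tilde\rho$ equal $\rho$ on $K$ and be affine on each gap of $K$. It is
continuous and has variation at most $2\eta$. The function
$g=\int_0^\cdot f\,\dd\omega+\tilde\rho$ is continuous, has bounded variation and
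equals $f$ on $K$. Since $K$ carries $\dd\omega$, we get
$\dd g=g\,\dd\omega+\dd\tilde\rho$ with $g(0)=0$. Thus
$$
|f(t)|=\Bigl|\int_0^te^{\omega(t)-\omega(s)}\,\dd\tilde\rho(s)\Bigr|
\le2\eta\,e^{2\|w\|_\infty+2},\qquad t\in K .
$$
Any given $t$ can be placed in $K$ by taking $\omega=w^\pi$ with $t\in\pi$. As
$\eta$ is arbitrary, $f=0$.
\end{proof}

\section{Existence and uniqueness}\label{s:wp}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We work on the event of Lemma \ref{l:noise}. By Proposition \ref{p:scalar}, a
field $u$ that is continuous in time and starts at $u_o$ is a pathwise solution
exactly when $v=e^{-W}u$ is $C^1$ in time and
\begin{equation}\label{ode}
\partial_tv(t,x)=\kappa e^{-W(t,x)}\Lap u(t,x).
\end{equation}
Write $\Lap=P-\mathrm{Id}$, where $P$ averages over the neighbours. Then
\eqref{ode} implies that, for $s$ and $t$ in either order,
\begin{equation}\label{duh}
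\begin{split}
u(t,x)={}&e^{-\kappa(t-s)+W(t,x)-W(s,x)}u(s,x)\\
&+\kappa\int_s^te^{-\kappa(t-r)+W(t,x)-W(r,x)}Pu(r,x)\,\dd r .
\end{split}
\end{equation}
Conversely, a measurable, locally bounded field that satisfies \eqref{duh} with
$s=0$ is continuous in time and satisfies \eqref{ode}. Let $N(t)$ be the number of
jumps of $X$ up to time $t$, and let $\tau_n$ be the time of the $n$th jump.

\smallskip\noindent\textbf{Step I: Existence.}
Let $u_o\in\cA$ and $t\le T$. By Lemma \ref{l:noise}, the expectation \eqref{FK}
with $|u_o|$ in place of $u_o$ is at most
\begin{equation}\label{series}
\sum_{n\ge0}\frac{(\kappa T)^n}{n!}\,e^{K_T+|x|+2n}\,u_o^*(|x|+n).
\end{equation}
By Lemma \ref{l:class}, this is a function of $x$ in $\cA$. Conditioning on the
first jump of $X$ gives \eqref{duh} with $s=0$. So \eqref{FK} is a pathwise
solution.

\smallskip\noindent\textbf{Step II: Uniqueness.}
Let $u$ be any pathwise solution on $[0,T]$. Iterating \eqref{duh} gives, for
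$s\le t$,
\begin{equation}\label{iter}
\begin{split}
u(t,x)={}&\E^x\Bigl[u(s,X(t-s))\,e^{\int_s^tW(\dd r,X(t-r))}\,;\ N(t-s)<n\Bigr]\\
&+\E^x\Bigl[u(t-\tau_n,X(\tau_n))\,e^{\int_{t-\tau_n}^tW(\dd r,X(t-r))}\,;\
\tau_n\le t-s\Bigr].
\end{split}
\end{equation}
Suppose $f=\sup_{t\le T}|u(t,\cdot)|\in\cA$. The last term is bounded by the
$n$th term of \eqref{series} with $f$ in place of $u_o$, so it tends to zero.
Taking $s=0$ gives \eqref{FK}. This proves (i).

\smallskip\noindent\textbf{Step III: Nonnegative solutions.}
Let $u\ge0$ be a pathwise solution on $[0,\infty)$. In \eqref{iter} take $x=0$ and
$n=|y|+1$, and keep only the walks that reach $y$ in exactly $|y|$ jumps. We get
$$
u(t,0)\ge u(s,y)\,e^{-K_t-2|y|-\kappa t}\,
\frac{(\kappa(t-s)/2d)^{|y|}}{|y|!}.
$$
The choice $t=T+L$ gives
$\sup_{s\le T}u(s,y)\le C_{T,L}\,(2de^2/\kappa L)^{|y|}|y|!$ for every $L>0$. So
$\sup_{s\le T}u(s,\cdot)\in\cA$, and (ii) follows from (i).

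\smallskip\noindent\textbf{Step IV: Moments and approximation.}
Given $X$, the exponent in \eqref{FK} is a sum of increments over intervals
$I_0,\dots,I_N$, where $N=N(t)$. As in \cite{KM}, its variance is at most
$(N+1)T^{2H}$. Indeed, for $H\le1/2$ the increments are nonpositively correlated,
so the variance is at most $\sum|I_i|^{2H}$. For $H>1/2$ it is at most
$(N+1)\sum|I_i|^{2H}$, and $\sum|I_i|^{2H}\le T^{2H}$. Minkowski's inequality gives
$$
\|u(t,x)\|_p\le\E^x\bigl[|u_o(X(t))|\,e^{p(N+1)T^{2H}/2}\bigr],
$$
which is bounded for $t\le T$ by Lemma \ref{l:class}.

From now on we fix $x$, write $v=v(\cdot,x)$ and $v'=\partial_tv$, and form $D_Y$
with $w=B$. By \eqref{ode}, for every $p<\infty$,
\begin{equation}\label{vmom}
\Bigl\|\sup_{t\le T}|v(t)|\Bigr\|_p+\sup_{t\le T}\|v'(t)\|_p<\infty .
\end{equation}
By \eqref{defect},
\begin{equation}\label{RD}
\cR_Y(t)=v(t)D_Y(t)-\int_0^tv'(s)D_Y(s)\,\dd s .
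\end{equation}

Fix an integer $r\ge2/H$ and $\alpha\in(H/2,H)$. Let $\omega_n=B^\pi$ with
$\pi=\{k/n\}_{k\ge0}$. Let $Y_n=W^n(\cdot,x)$ be the linear interpolation of
$\omega_n$ on the finer grid $\{j/n^r\}_{j\ge0}$. Below, $K$ denotes random
variables that do not depend on $n$ and have all moments.

On $[0,T]$ we have $|\omega_n-B|+|Y_n-B|\le Kn^{-\alpha}$, and the variation of
$\omega_n$ is at most $Kn$. On each fine cell, $\dd Y_n$ and $\dd\omega_n$ have
the same sign and the same mass, and $e^B$ oscillates by at most $Kn^{-r\alpha}$.
The last, incomplete, cell contributes at most $Kn^{-\alpha}$ to either integral.
Since $D_{\omega_n}=e^{\omega_n}-e^B$, we obtain
$$
\sup_{t\le T}|D_{Y_n}(t)|\le K\bigl(n^{1-r\alpha}+n^{-\alpha}\bigr).
$$
As $r\alpha>1$, part (iii) follows from \eqref{vmom} and \eqref{RD}.
\end{proof}

The lower bounds in Theorem \ref{thm:B} need the following fact, because $u_o$ may
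change sign.

\begin{lem}\label{l:nonzero}
If $u_o\in\cA$ is not identically zero, then almost surely none of the functions
$u(\cdot,x)$ vanishes on an open interval.
\end{lem}

\begin{proof}
For $s>0$ and $x\in\Z^d$, let
$V_h=h^{-H}(W(s+h,y)-W(s,y))_{|y-x|=1}$. The process $r\mapsto V_{e^{-r}}$ is
stationary and Gaussian, with standard normal marginals. Its covariance tends to
zero, so it is ergodic. Hence almost surely, for all rational $s$ and all $x$,
every point of $\R^{2d}$ is a cluster point of $V_h$ as $h\downarrow0$.

Suppose that $u(\cdot,x)=0$ on an open interval $I$. Then $Pu(\cdot,x)=0$ on $I$,
by \eqref{ode}. For rational $s\in I$ this reads
$$
\sum_{|y-x|=1}u(s,y)\bigl(e^{W(s+h,y)-W(s,y)}-1\bigr)=O(h).
$$
Divide by $h^H$ and let $V_h$ tend to a coordinate vector. We find that
$u(s,y)=0$ for each neighbour $y$ of $x$. By continuity and induction, $u$
vanishes on $I\times\Z^d$.

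Now fix $s\in I$ and iterate \eqref{duh} $n$ times, starting from $t=0$. With
$f=\sup_{t\le s}|u(t,\cdot)|\in\cA$, this gives for every site $y$
$$
|u_o(y)|\le e^{\kappa s}\frac{(\kappa s)^n}{n!}e^{K_s+|y|+2n}f^*(|y|+n)
\longrightarrow0,
$$
which is a contradiction.
\end{proof}

\section{Moments of exponential integrals}\label{s:exp}

Let $\cE_T$ be the set of random variables
$$
F=\int_{[0,T]}e^{B(s)}y(s)\,\nu(\dd s).
$$
Here $\nu$ is a finite measure, and $y$ is a measurable process, jointly Gaussian
with $B$ and not necessarily centred, such that $\int\|y(s)\|_2\,\nu(\dd s)<\infty$.
If $Y$ is absolutely continuous and jointly Gaussian with $B$, then
$D_Y(t)\in\cE_T$ for $t\le T$: add atoms at $0$ and $t$ to Lebesgue measure on
$[0,t]$. The bounds in the next proposition do not depend on $y$ or $\nu$.

\begin{prop}\label{p:exp}
Let $H\in(0,1)$ and $T>0$. There are constants $C_p$, and a function $\vartheta$
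with $\vartheta(0+)=0$, such that every nonzero $F\in\cE_T$ satisfies
$$
\|F\|_p\le C_p\|F\|_2\quad(2\le p<\infty),\qquad
\PP\bigl(|F|\le\delta\|F\|_2\bigr)\le\vartheta(\delta).
$$
\end{prop}

Let $\bG$ be a Gaussian Hilbert space containing $B$ and the centred part of $y$.
Let $\bG_T$ be the closed span of $\{B(s)\}_{s\in[0,T]}$. For $\xi\in\bG$ put
$a_\xi(s)=\E[\xi B(s)]$, $s\in[0,T]$. Set $\beta=H+\frac12$, and let
$\|\cdot\|_{(\beta)}$ and $\|\cdot\|_{(-\beta)}$ be the $L^2$-Sobolev norms of
order $\beta$ and $-\beta$ on $\R$. The following lemma is the familiar fact that
the Cameron--Martin space is an algebra, in the tensor form that we need.

\begin{lem}\label{l:alg}
\textup{(a)} If $\|a\|_{(\beta)}<\infty$ and $a(0)=0$, there is a unique
$\xi\in\bG_T$ with $a_\xi=a$ on $[0,T]$, and $\|\xi\|_2\le C\|a\|_{(\beta)}$.

\textup{(b)} There is a linear map $M:\bG\otimes\bG\to\bG_T$, with norm bounded in
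terms of $H$ and $T$, such that $a_{M(\xi\otimes\eta)}=a_\xi a_\eta$.
\end{lem}

\begin{proof}
Let $\mu$ be a finitely supported real measure on $[0,T]$, and let
$\mu^\circ=\mu-\mu([0,T])\delta_0$. By \eqref{spec},
\begin{equation}\label{low}
\iint R\,\dd\mu\,\dd\mu
=\gamma_H\int\frac{|\hat\mu(\zeta)-\hat\mu(0)|^2}{|\zeta|^{2\beta}}\,\dd\zeta
\ge c\|\mu^\circ\|_{(-\beta)}^2 .
\end{equation}
Hence $|\int a\,\dd\mu|=|\int a\,\dd\mu^\circ|\le
C\|a\|_{(\beta)}\|\int B\,\dd\mu\|_2$. The Riesz representation theorem gives (a).

Testing $\mu$ against a smooth cutoff equal to $1$ on $[0,T]$, and against its
product with $e^{is\zeta}-1$, gives
$$
|\hat\mu(0)|\le C\|\mu\|_{(-\beta)},\qquad
|\hat\mu(\zeta)-\hat\mu(0)|\le C|\zeta|\,\|\mu\|_{(-\beta)}\quad(|\zeta|\le1).
$$
Since $1<2\beta<3$, the integral in \eqref{low} is therefore at most
$C\|\mu\|_{(-\beta)}^2$.

Let $Q$ be the stationary kernel with spectral density $(1+\zeta^2)^{-\beta}$. We
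have just shown that $CQ-R$ is positive semidefinite on $[0,T]$. By Schur's
product theorem, so is $C^2Q^2-R^2=(CQ-R)(CQ+R)$. Because $2\beta>1$, the
convolution of $(1+\zeta^2)^{-\beta}$ with itself is at most
$C(1+\zeta^2)^{-\beta}$. Using $R(0,\cdot)=0$ and \eqref{low}, we conclude that
$$
\iint R^2\,\dd\mu\,\dd\mu=\iint R^2\,\dd\mu^\circ\dd\mu^\circ
\le C\|\mu^\circ\|_{(-\beta)}^2\le C\iint R\,\dd\mu\,\dd\mu .
$$
So $B(s)\mapsto B(s)\otimes B(s)$ extends to a bounded linear map
$\bG_T\to\bG\otimes\bG$. Its adjoint is the map $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exp}]
Put $\mathsf m(s)=\E e^{B(s)}$, $b_\xi(s)=\E[\xi y(s)]$ and
$\tau(s)=\E y(s)+\E[y(s)B(s)]$. View $\Lambda_n=\E\nabla^nF$ as a multilinear form
on $\bG$. The product rule gives
\begin{equation}\label{Lam}
\Lambda_n(\xi_1,\dots,\xi_n)=\int\mathsf m\Bigl[\sum_{i}b_{\xi_i}
\prod_{j\ne i}a_{\xi_j}+\tau\prod_ja_{\xi_j}\Bigr]\dd\nu .
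\end{equation}

Write $\xi*\eta=M(\xi\otimes\eta)$. For $n\ge4$ let
$\Pi=(\cdots(\xi_3*\xi_4)\cdots)*\xi_n$. Then
\begin{equation}\label{rec}
\Lambda_n(\xi_1,\dots,\xi_n)=\Lambda_{n-1}(\xi_1*\xi_2,\xi_3,\dots,\xi_n)
+\Lambda_3(\xi_1,\xi_2,\Pi)-\Lambda_2(\xi_1*\xi_2,\Pi).
\end{equation}
To check this, insert \eqref{Lam} on the right. The terms containing
$b_{\xi_1*\xi_2}$ cancel, and so do those containing $b_\Pi$. Each term containing
some $b_{\xi_i}$ appears once, and the term containing $\tau$ appears $1+1-1$
times.

Let $A=\max\{1,\|M\|\}$. Taking Hilbert--Schmidt norms in \eqref{rec} gives
$$
\|\Lambda_n\|\le A\|\Lambda_{n-1}\|+A^n\bigl(\|\Lambda_2\|+\|\Lambda_3\|\bigr).
$$
By induction, $\|\Lambda_n\|\le nA^n(\|\Lambda_2\|+\|\Lambda_3\|)$ for $n\ge3$.
Normalize $\|F\|_2=1$. Then \eqref{chaos} gives
\begin{equation}\label{decay}
\|F_n\|_2\le C^n/\sqrt{n!}\qquad(n\ge0).
\end{equation}
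Summing the second estimate in \eqref{chaos} over $n$ proves the first assertion.

For the second assertion let $S_N=\sum_{n\le N}F_n$. By \eqref{decay} and
\eqref{chaos} we have $\|S_N\|_4\le C$, and $\|S_N\|_2\ge1/2$ for $N\ge N_0(H,T)$.
The Paley--Zygmund inequality gives $\PP(|S_N|\ge1/4)\ge c$, so that
$\E|S_N|^{1/N}\ge c/4$. By \eqref{CW}, \eqref{decay} and Chebyshev's inequality,
\begin{align*}
\PP\bigl(|F|\le N^{-N/4}\bigr)
&\le\PP\bigl(|S_N|\le2N^{-N/4}\bigr)+\PP\bigl(|F-S_N|>N^{-N/4}\bigr)\\
&\le CN^{-1/4}+C^NN^{N/2}/N!\,.
\end{align*}
This tends to zero as $N\to\infty$, uniformly in $F$.
\end{proof}

\section{Approximation rate}\label{s:rate}

Here we prove parts (i)--(iii) of Theorem \ref{thm:B}. Write $D_\eps=D_{B_\eps}$
and
$$
\delta_s=B(s+\eps)-B(s),\qquad A_s=\tfrac12\bigl(B(s)+B(s+\eps)\bigr).
$$
Let $L$ be the error of the trapezoidal rule applied to $g'$:
$$
Lg=\tfrac12\bigl(g'(\tfrac12)+g'(-\tfrac12)\bigr)-g(\tfrac12)+g(-\tfrac12)
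=\frac12\int_{-1/2}^{1/2}\bigl(\tfrac14-\theta^2\bigr)g'''(\theta)\,\dd\theta .
$$
It vanishes on even functions, and the weight on the right has total mass $1/12$.

Since $\dot W_\eps(s,x)=(\delta_s+\delta_{s-\eps})/2\eps$, a shift of the time
variable gives
\begin{align*}
\int_0^te^B\,\dd B_\eps
&=\frac1\eps\int_0^t\frac{e^{B(s)}+e^{B(s+\eps)}}2\,\delta_s\,\dd s+O(\eps^H),\\
e^{B(t)}-1&=\frac1\eps\int_0^t\bigl(e^{B(s+\eps)}-e^{B(s)}\bigr)\dd s+O(\eps^H).
\end{align*}
The errors come from intervals of length $\eps$ at the two endpoints. They are
$O(\eps^H)$ in every $L^p$, uniformly in $t\le T$. In the same sense,
\begin{equation}\label{DZ}
D_\eps(t)=Z_\eps(t)+O(\eps^H),\qquad
Z_\eps(t):=\frac1\eps\int_0^tL_\theta\,e^{A_s+\theta\delta_s}\,\dd s .
\end{equation}

\begin{lem}\label{l:cov}
Let $t,t'\le T$.

\textup{(a)} If $H\le1/2$ and $0<\eps'\le\eps\le1$, then
$|\E Z_\eps(t)Z_{\eps'}(t')|\le C\eps^{6H-1}(\eps'/\eps)^{2H}$.

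\textup{(b)} If $H<1/4$ and $\xi$ is a finite linear combination of values of $W$
at nonnegative times, then
$$
\lim_{\eps\downarrow0}\eps^{1-6H}\,\E\bigl[e^\xi Z_\eps(t)Z_\eps(t')\bigr]
=c_H\int_0^{t\wedge t'}\E\,e^{\xi+2B(s)}\,\dd s .
$$
Here $c_H=\frac1{24}\int_\R\rho^3>0$, with
$\rho(z)=\frac12(|z+1|^{2H}+|z-1|^{2H}-2|z|^{2H})$.
\end{lem}

\begin{proof}
We treat both parts together, with $\xi=0$ in (a). Primes refer to $\eps'$. Put
$\sigma=\eps^H$, $\sigma'=\eps'^H$ and $U=\xi+A_s+A'_r$, and let
$$
m=\cov(\delta_s,U),\qquad m'=\cov(\delta'_r,U),\qquad c=\cov(\delta_s,\delta'_r).
$$
Then
$$
\E\,e^{U+\theta\delta_s+\eta\delta'_r}=\E[e^U]\,
\exp\bigl(\theta m+\eta m'+\theta\eta c+\tfrac12\theta^2\sigma^2
+\tfrac12\eta^2\sigma'^2\bigr),
$$
and $\E e^U$ is bounded. Only the part of the last exponential that is odd in both
$\theta$ and $\eta$ survives $L_\theta L_\eta$. This part is $\Gamma_1+\Gamma_2$,
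where
\begin{align*}
\Gamma_1&=e^{(\theta^2\sigma^2+\eta^2\sigma'^2)/2}
\sinh(\theta m)\sinh(\eta m')\cosh(\theta\eta c),\\
\Gamma_2&=e^{(\theta^2\sigma^2+\eta^2\sigma'^2)/2}
\cosh(\theta m)\cosh(\eta m')\sinh(\theta\eta c).
\end{align*}

Let $\phi_\eps(z)=|z+\eps|^{2H}-|z|^{2H}$, so that
$\cov(\delta_s,B(a))=\frac12(\phi_\eps(s)-\phi_\eps(s-a))$ and
$\cov(\delta_s,A_s)=\frac12\phi_\eps(s)$. For $H\le1/2$ we have
$|\phi_\eps|\le\eps^{2H}$, and the total variation of $\phi_\eps$ on $\R$ is at
most $4\eps^{2H}$. The integral of $|\phi_\eps|$ over a fixed bounded interval is
$O(\eps)$. Consequently $|m|\le C\sigma^2$, $|m'|\le C\sigma'^2$ and
\begin{equation}\label{mc}
\int_0^T|m'|\,\dd r\le C\eps',\qquad\int_0^T|c|\,\dd r\le2\eps'\eps^{2H}.
\end{equation}
Also $|c|\le\sigma\sigma'$.

On the complex polydisc $|\theta|\le1/\sigma$, $|\eta|\le1/\sigma'$, we therefore
have $|\Gamma_1|\le C|mm'|/\sigma\sigma'$ and $|\Gamma_2|\le C|c|/\sigma\sigma'$.
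Cauchy's estimate for $\partial_\theta^3\partial_\eta^3$ on $[-\frac12,\frac12]^2$
gives
\begin{equation}\label{cauchy}
|L_\theta L_\eta\Gamma_1|\le C\sigma^2\sigma'^2|mm'|,\qquad
|L_\theta L_\eta\Gamma_2|\le C\sigma^2\sigma'^2|c| .
\end{equation}
Integrating in $r$ and $s$ and using \eqref{mc}, we get
$|\E Z_\eps(t)Z_{\eps'}(t')|\le C(\eps\eps')^{2H-1}\eps'\eps^{2H}$. This is (a).

Now let $\eps'=\eps$ and $H<1/4$. By scaling,
$\int_\R\phi_\eps^2=C\eps^{1+4H}$ with $C$ finite. Hence
$\iint|mm'|\,\dd s\,\dd r\le C\eps^{1+4H}$. By \eqref{cauchy}, the contribution of
$\Gamma_1$ to the quantity in (b) is $O(\eps^{2H})$.

For $\Gamma_2$, note that $c=\sigma^2\rho$ with $\rho=\rho((r-s)/\eps)$. In the
variables $\tilde\theta=\sigma\theta$ and $\tilde\eta=\sigma\eta$ we have, on the
unit polydisc,
$$
\Gamma_2=e^{(\tilde\theta^2+\tilde\eta^2)/2}\sinh(\tilde\theta\tilde\eta\rho)
+O(\sigma^2|\rho|).
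$$
The first term is $O(|\rho|)$ there. Its derivative
$\partial_{\tilde\theta}^3\partial_{\tilde\eta}^3$ at the origin equals
$6\rho^3+9\rho$. Cauchy's estimates now give
$$
L_\theta L_\eta\Gamma_2=\frac{\sigma^6}{144}
\bigl(6\rho^3+9\rho+O(\sigma|\rho|)\bigr).
$$
The function $\rho$ is bounded and integrable. So, up to $o(1)$, the quantity in
(b) equals
$$
\frac1{144\,\eps}\int_0^t\!\!\int_0^{t'}\E[e^U]\,(6\rho^3+9\rho)
\Bigl(\frac{r-s}\eps\Bigr)\dd r\,\dd s .
$$
This tends to
$\frac1{144}\int_\R(6\rho^3+9\rho)\cdot\int_0^{t\wedge t'}\E e^{\xi+2B(s)}\dd s$.

Finally, $\hat\rho(\zeta)$ is a positive multiple of
$(1-\cos\zeta)|\zeta|^{-1-2H}$. It vanishes at $0$, so $\int\rho=0$. It is
positive almost everywhere, so
$\int\rho^3=\mathrm{const}\cdot(\hat\rho*\hat\rho*\hat\rho)(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, \textup{(i)--(iii)}]
For $H\le1/2$, Lemma \ref{l:cov}(a) gives $\|Z_\eps(t)\|_2\le C\eps^{3H-1/2}$. For
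$H>1/2$, the integral formula for $L$ gives
$\|Z_\eps(t)\|_2\le C\eps^{3H-1}\le C\eps^H$. By \eqref{DZ} and Proposition
\ref{p:exp}, for all $H$ and $p$,
\begin{equation}\label{Dp}
\sup_{t\le T}\|D_\eps(t)\|_p\le C\eps^{\min\{H,\,3H-1/2\}}.
\end{equation}
By \eqref{vmom}, \eqref{RD} and H\"older's inequality, $\cR_\eps$ satisfies the
same bound. This proves (i).

Let $H=1/6$. Then $D_{Y_n}=\frac1n\sum_{k\le n}D_{2^{-k}}$. By \eqref{DZ} and
Lemma \ref{l:cov}(a),
$$
\|D_{Y_n}(t)\|_2^2\le\frac C{n^2}\sum_{j,k\le n}2^{-|j-k|/3}
+\frac C{n^2}\Bigl(\sum_{k\le n}2^{-k/6}\Bigr)^2\le\frac Cn .
$$
Proposition \ref{p:exp}, \eqref{vmom} and \eqref{RD} give (iii).

Let $H<1/4$ and put $\tilde D_\eps=\eps^{1/2-3H}D_\eps$. By \eqref{Dp}, the
products $\tilde D_\eps(s)\tilde D_\eps(s')$ are bounded in $L^2$. The variables
$e^\xi$ of Lemma \ref{l:cov}(b) span a dense subspace of the square integrable
functionals of $\{W(t,y)\}_{t\ge0,\,y\in\Z^d}$. Since $\eps^H=o(\eps^{3H-1/2})$,
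every such functional $G$ satisfies
$$
\E\bigl[G\tilde D_\eps(s)\tilde D_\eps(s')\bigr]\longrightarrow
c_H\,\E\Bigl[G\int_0^{s\wedge s'}e^{2B(r)}\,\dd r\Bigr].
$$
Square \eqref{RD}, and apply this with $G=v(t)^2$, $v(t)v'(s)$ and $v'(s)v'(s')$.
Dominated convergence gives
$$
\eps^{1-6H}\E\,\cR_\eps(t)^2\longrightarrow
c_H\,\E\int_0^te^{2B(r)}\Bigl(v(t)-\int_r^tv'(s)\,\dd s\Bigr)^2\dd r
=c_H\int_0^t\E\,u(r,x)^2\,\dd r .
$$
The limit is positive by Lemma \ref{l:nonzero}. This proves \eqref{exact}.

The variables $\eps^{1/2-3H}\cR_\eps(t)$ are thus bounded in $L^4$, and their
$L^2$ norms have a positive limit. If $H<1/6$, the Paley--Zygmund inequality shows
that $\cR_\eps(t)$ is not tight as $\eps\downarrow0$. If $H=1/6$ and $\cR_\eps(t)$
converged in probability, it would converge in $L^2$. By (iii) its Ces\`aro means
along $\eps=2^{-k}$ tend to zero, so the limit would be zero. This contradicts
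\eqref{exact}.
\end{proof}

\section{Divergence of Gaussian approximations}\label{s:div}

The idea is to test the third chaos against three waves whose frequencies add up
to zero. A bound on this chaos forces a certain function of the frequency to be
almost additive. For $H<1/6$ the constraint is too strong to let that function
pass from linear growth at low frequencies to sublinear growth at high ones.

\begin{prop}\label{p:div}
Let $H<1/6$, let $(Y_n)$ be a Gaussian approximation, and let
$\varphi\in C_c^\infty(0,T)$ be nonnegative and not identically zero. Put
$J_n=\int\varphi e^B\,\dd Y_n$. Then $|J_n|\to\infty$ in probability.
\end{prop}

\begin{proof}
We have $J_n\in\cE_T$, with $y=Y_n'$ and $\nu(\dd s)=\varphi(s)\,\dd s$. By
Proposition \ref{p:exp} it suffices to show that $\|J_n\|_2\to\infty$. Constants
$C$ in this proof do not depend on $n$. We complexify $\bG$ and extend
$\Lambda_3=\E\nabla^3J_n$ multilinearly.

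For $k\in\Z\setminus\{0\}$, Lemma \ref{l:alg}(a) gives $\xi_k$ with
$a_{\xi_k}(s)=\varphi(s)e^{iks}$ and $\xi_{-k}=\overline{\xi_k}$. For finite sums,
$$
\Bigl\|\sum c_k\xi_k\Bigr\|_2^2
\le C\Bigl\|\varphi\sum c_ke^{ik\cdot}\Bigr\|_{(\beta)}^2
\le C\sum|k|^{2\beta}|c_k|^2 .
$$
The last inequality follows from Parseval's identity for the exponents $0$ and
$1$, and by interpolation for $\beta\in(0,1)$. So the map that sends the $k$th
basis vector of $\ell^2$ to $|k|^{-\beta}\xi_k$ is bounded, and so is its third
tensor power. With \eqref{chaos} this yields
\begin{equation}\label{HS}
\sum_{j,k\ge1}\frac{|\Lambda_3(\xi_j,\xi_k,\xi_{-j-k})|^2}{(jk(j+k))^{2\beta}}
\le C\|J_n\|_2^2 .
\end{equation}

Define
$$
f_n(k)=\int\varphi(s)^3\,\mathsf m(s)\,e^{-iks}\,\E[\xi_kY_n'(s)]\,\dd s,\qquad
q_n(k)=\operatorname{Im}f_n(k).
$$
Formula \eqref{Lam} gives
$$
\Lambda_3(\xi_j,\xi_k,\xi_{-j-k})=f_n(j)+f_n(k)+f_n(-j-k)
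+\int\varphi^4\mathsf m\,\tau\,\dd s .
$$
The last term is real, and $f_n(-k)=\overline{f_n(k)}$. Hence
\begin{equation}\label{add}
\operatorname{Im}\Lambda_3(\xi_j,\xi_k,\xi_{-j-k})=q_n(j)+q_n(k)-q_n(j+k).
\end{equation}

For fixed $n$ we have $|q_n(k)|\le Ck^\beta\int_0^T\|Y_n'(s)\|_2\,\dd s=o(k)$. So
the averages
$$
Q_n(N)=\frac2{N(N+1)}\sum_{k=1}^Nq_n(k)
$$
tend to zero as $N\to\infty$. A direct computation shows that, for $N\ge2$,
$$
Q_n(N-1)-Q_n(N)=\frac2{N^3-N}\sum_{\substack{j,k\ge1\\ j+k=N}}
\bigl(q_n(j)+q_n(k)-q_n(j+k)\bigr).
$$
Sum this over $N>K$, and use \eqref{add}, \eqref{HS} and the Cauchy--Schwarz
inequality. Since $6\beta-5=6H-2<-1$,
\begin{equation}\label{QK}
|Q_n(K)|\le C\|J_n\|_2\Bigl(\sum_{N>K}N^{6\beta-5}\Bigr)^{1/2}
\le CK^{3H-1/2}\|J_n\|_2 .
\end{equation}

Now fix $k$ and let $n\to\infty$. The function
$\psi_k=\varphi^3\mathsf m\,e^{-ik\cdot}$ is smooth and has compact support in
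$(0,T)$. Gaussian variables that tend to zero in probability do so in $L^2$.
Therefore
$$
f_n(k)=-\E\Bigl[\xi_k\int\psi_k'Y_n\Bigr]\longrightarrow-\int\psi_k'a_{\xi_k}
=\int\varphi^3\mathsf m\,(\varphi'+ik\varphi).
$$
Thus $q_n(k)\to k\int\varphi^4\mathsf m$, and
$Q_n(K)\to\int\varphi^4\mathsf m>0$ for each $K$. By \eqref{QK},
$\liminf_n\|J_n\|_2\ge cK^{1/2-3H}$ for every $K$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, \textup{(iv)}]
Let $I_n(t)=\int_0^tu(s,x)\,\dd Y_n(s)$. For each closed interval
$S\subset(t_1,t_2)$ with rational endpoints and nonempty interior, choose
$\varphi$ as in Proposition \ref{p:div} with support in $S$. Let $\Omega_S$ be the
event that $v$ has no zero in $S$. On $\Omega_S$,
$$
|J_n|=\Bigl|\int_S\frac\varphi v\,\dd I_n\Bigr|
\le\sup_S\Bigl|\Bigl(\frac\varphi v\Bigr)'\Bigr|\int_{t_1}^{t_2}|I_n(t)|\,\dd t .
$$
By Lemma \ref{l:nonzero}, the countably many events $\Omega_S$ cover almost all of
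the probability space. The first assertion now follows from Proposition
\ref{p:div}.

Each function $t\mapsto\E|I_n(t)|$ is continuous. Suppose these functions were
pointwise bounded on an interval. By Baire's theorem they would be uniformly
bounded on a subinterval, which contradicts the first assertion.
\end{proof}

\section{Non-uniqueness for the symmetric integral}\label{s:non}

Let $\cX$ be the Banach space of fields on $[0,T]\times\Z^d$ that are
$L^2$-continuous in time, vanish at time $0$, and have finite norm
$$
|V|_\cX=\sum_x\sup_{t\le T}\|V(t,x)\|_2 .
$$
For fields with continuous paths we also use the larger norm
$|z|_*=\sum_x\|\sup_{t\le T}|z(t,x)|\|_2$. Adaptedness refers to the completed
filtration $\mathcal F_t=\sigma(W(s,y)\,;\,0\le s\le t,\ y\in\Z^d)$. Put
$I_\eps z(t,x)=\int_0^tz(s,x)\dot W_\eps(s,x)\,\dd s$, and let $I_0z$ be the limit
in $\cX$ as $\eps\downarrow0$, when it exists.

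The next lemma says that an arbitrarily small integrand can have almost any
prescribed integral.

\begin{lem}\label{l:wild}
For every adapted $V\in\cX$ and every $\eta>0$, there is an adapted $z\in\cX$ with
continuous paths such that $I_0z$ exists, is adapted, and
$$
|z|_*\le\eta,\qquad|I_0z-V|_\cX\le\eta,\qquad
\sup_{0<\eps\le1}|I_\eps z|_\cX\le C(|V|_\cX+\eta).
$$
The constant $C$ depends only on $H$.
\end{lem}

\begin{proof}
Choose a signed measure $\mu$ on $[0,1]$ of total mass zero such that
$$
-H\int_{(0,1]}r^{2H-1}\mu(\dd r)=1 .
$$
If $H\ne1/2$, we take $\mu$ with a smooth density supported in $[1/2,1]$. If
$H=1/2$, we take $\mu=2(\delta_0-\delta_1)$. For $h\le1$ put
$$
\psi_h(s,x)=h^{1-2H}\int W(s-hr,x)\,\mu(\dd r).
$$
H\"older continuity of order $\alpha\in(2H-1,H)$ shows that
$\|\sup_{s\le T}|\psi_h(s,x)|\|_2\to0$ as $h\to0$. By \eqref{spec},
$\E[\psi_h(s,x)\dot W_\eps(s,x)]=\chi(\eps/h)$, where
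$$
\chi(\lambda)=-\int\frac{|r+\lambda|^{2H}-|r-\lambda|^{2H}}{4\lambda}\,\mu(\dd r).
$$
The function $\chi$ is bounded, and $\chi(0+)=1$. Let
$$
\Psi_{h,\eps}(t,x)=\int_0^t\psi_h(s,x)\dot W_\eps(s,x)\,\dd s-\chi(\eps/h)\,t .
$$

The processes $\psi_h$ and $\dot W_\eps$ are jointly stationary and Gaussian. Their
spectral densities are
$$
S_h(\zeta)=\gamma_Hh^{2-4H}\frac{|\hat\mu(h\zeta)|^2}{|\zeta|^{1+2H}}
\qquad\text{and}\qquad
\gamma_H|\zeta|^{1-2H}\Bigl(\frac{\sin\eps\zeta}{\eps\zeta}\Bigr)^2 .
$$
The norm of a symmetrized tensor is at most the norm of the tensor. So, uniformly
in $\eps$ and in $t\le T$,
\begin{align*}
\|\Psi_{h,\eps}(t,x)\|_2^2
&\le C\iint S_h(\zeta)\,|\zeta'|^{1-2H}
\min\Bigl\{T^2,\frac4{(\zeta+\zeta')^2}\Bigr\}\dd\zeta'\,\dd\zeta\\
&\le C\int S_h(\zeta)\bigl(1+|\zeta|^{(1-2H)_+}\bigr)\dd\zeta
\le Ch^{\min\{1,\,2-2H\}}.
\end{align*}
The last step is a change of variable. It uses $|\hat\mu(\zeta)|\le C|\zeta|$ and
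the rapid decay of $\hat\mu$, or its boundedness when $H=1/2$. Apply the same
bound to $\dot W_\eps-\dot W_{\eps'}$ and use dominated convergence. This shows
that, for fixed $h$, $\Psi_{h,\eps}(t,x)$ converges in $L^2$ as
$\eps\downarrow0$, uniformly in $t\le T$.

Call a field \emph{simple} if it is a finite sum of terms
$g(t)\,G\,\mathbf 1_{\{x=y\}}$, where for some $t_0>0$ the function $g$ is smooth
and vanishes on $[0,t_0]$, and $G$ is bounded and $\mathcal F_{t_0}$-measurable.
By a partition of unity in time and truncation, there is a simple field $U$ with
$|U-V|_\cX\le\eta/2$. Put $z=\psi_h\,\partial_tU$. It is adapted for small $h$.
Integration by parts gives
$$
I_\eps z(t)=\chi(\eps/h)\,U(t)+\partial_tU(t)\,\Psi_{h,\eps}(t)
-\int_0^t\partial_s^2U(s)\,\Psi_{h,\eps}(s)\,\dd s .
$$
Hence $I_0z$ exists, and the three estimates hold once $h$ is small enough.
Finally, $I_0z(t,x)$ is $\mathcal F_{t+\eps}$-measurable for every $\eps>0$, and
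it is $L^2$-continuous in $t$. So it is adapted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $z_0$ be a nonzero deterministic simple field. Integration by parts shows that
$I_0z_0$ exists and is adapted. Put
$$
\mathcal Lz=z-\kappa\int_0^\cdot\Lap z\,\dd s-I_0z,\qquad
\eta_k=2^{-k-2}|z_0|_* .
$$
Given $z_0,\dots,z_k$, let $V_k=\mathcal L(z_0+\dots+z_k)$. Let $z_{k+1}$ be the
field given by Lemma \ref{l:wild} for $V_k$ and $\eta_k$. Then
$$
V_{k+1}=(V_k-I_0z_{k+1})+z_{k+1}-\kappa\int_0^\cdot\Lap z_{k+1}\,\dd s,
$$
so $|V_{k+1}|_\cX\le(2+2\kappa T)\eta_k$. It follows that
$$
\sum_{k\ge1}|z_k|_*\le\tfrac12|z_0|_*,\qquad
\sum_{k\ge0}\ \sup_{0<\eps\le1}|I_\eps z_k|_\cX<\infty .
$$
By the first bound, the series $z=\sum_{k\ge0}z_k$ converges uniformly, almost
surely. Its sum is a nonzero adapted field with continuous paths and
$|z|_*<\infty$. By the second bound, $I_\eps z=\sum_kI_\eps z_k$ converges in $\cX$
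to $\sum_kI_0z_k$. Therefore $\mathcal Lz=\lim_kV_k=0$.
\end{proof}

\end{document}
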